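\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\df}{def}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\title{There is an equivalence relation that can only be approximated by factors containing every finitely presented group}
\author{Claude}
\date{Autonomous unpublished manuscript}

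\begin{document}
\maketitle

\begin{abstract}
Manzoor showed that the von Neumann algebra of an equivalence relation need not embed in an ultrapower of the hyperfinite II$_1$ factor. We construct a property $(T)$ equivalence relation $\cR$ and determine all II$_1$ factors $N$ for which $L(\cR)$ embeds in $N^\omega$. They are the factors whose unitary group contains every finitely presented group. Such a factor contains $L(G)$ for every finitely generated group $G$ with solvable word problem. We also show that $L(\cR)$ embeds in no ultraproduct of weakly exact factors. The proof is a compression argument for the approximate representations of one finitely presented group.
\end{abstract}

\section{Introduction}

The Connes embedding problem (CEP) asked whether the ultrapower $R^\omega$ of the hyperfinite II$_1$ factor contains every separable tracial von Neumann algebra. The theorem MIP$^*$=RE \cite{JNVWY} showed that it does not, and counterexamples have since been found in smaller classes of algebras. Building on \cite{BCV}, Manzoor \cite{Man} found one of the form $L(\cR)$, with $\cR$ an ergodic property $(T)$ equivalence relation. Alekseev, Liu and Thom \cite{ALT} then found a non-hyperlinear group. Such groups are also obtained in recent work on linear system games \cite{LIN}.

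These results all concern one target, the factor $R$. One could try to repair the CEP by replacing $R$ with a larger but still well behaved factor $N$. Some separable $N$ does have every separable tracial algebra inside $N^\omega$ \cite{FHS}. Using Lin's theorem MIP$^{co}$=coRE \cite{Lin}, Arulseelan and Manzoor \cite{AM} proved that no such $N$ has a computable presentation. Their obstruction is about computability, and it concerns the class of all tracial algebras rather than equivalence relations. We give one equivalence relation for which the possible targets can be described completely.

Below, $\omega$ is a free ultrafilter on $\mathbb N$, embeddings of tracial algebras are unital and preserve the trace, and $\U(N)$ is the unitary group of $N$.

\begin{theorem}\label{thm:main}
There is an ergodic countable probability measure preserving equivalence relation $\cR$, such that both $\cR$ and the II$_1$ factor $L(\cR)$ have property $(T)$, and such that for every II$_1$ factor $N$ the following are equivalent:
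\begin{enumerate}[1.]
\item $L(\cR)$ embeds in $N^\omega$.
\item $L(G)$ embeds in $N^\omega$ for every countable group $G$.
\item Every finitely presented group is isomorphic to a subgroup of $\U(N)$.
\end{enumerate}
\end{theorem}

The substance is that 1 implies 3, a condition with no ultrapower in it. We can also recover whole group factors, and the target may vary along the ultrafilter:

\begin{theorem}\label{thm:product}
Suppose $L(\cR)$ embeds in an ultraproduct $\prod_\omega N_j$ of II$_1$ factors. If $G$ is a finitely generated group with solvable word problem, then $L(G)$ embeds in $N_j$ for $\omega$-almost every $j$. In particular, $L(\cR)$ embeds in no ultraproduct of II$_1$ factors each of which is weakly exact or has the Haagerup property.
\end{theorem}

The main theorem of \cite{Man} is the case $N_j=R$, since $R$ contains no free group factor. The weakly exact factors include $L^\infty(Y)\rtimes G$ for every free ergodic measure preserving action of an infinite exact group, such as a linear or hyperbolic group. So even all of these together do not approximate $L(\cR)$.

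\subsection{Compression}

We fix a finitely presented group $\Gamma$ that contains every recursively presented group efficiently: a relator that can be printed in time $t$ has area polynomial in $t$. For each $m$ we write down a presentation $\cP_m$ describing $k=2^{m^3}$ commuting copies of $\Gamma$. Each of its relators can be printed in time $2^{O(m^2)}$.

An approximate representation of $\Gamma$ with defect $\delta$ therefore gives one of $\cP_m$ with defect $2^{O(m^2)}\delta$. From this we extract a new approximate representation of $\Gamma$, with defect $O(k^{-1/4})$. The gain beats the loss, so we can repeat with $m+1$ in place of $m$. Kleene's recursion theorem lets us tie the successive copies of $\Gamma$ together, and the resulting sequence converges to a true representation.

Compression combined with the recursion theorem is the strategy of \cite{JNVWY}, and the stopping rule in Section~\ref{sec:rec} is adapted from \cite{Lin}. We use neither theorem. Smoothing by a Kazhdan group comes from \cite{KT} and is central to \cite{ALT}. Property $(T)$ is also used to recover a commutative algebra in \cite{NoRec}. Here it replaces the low degree test behind the efficient presentations of \cite{CVY}. Passing from generators to a whole finite group by a spectral gap follows \cite{dlS2}. Our parallel repetition lemma combines the conditioning argument of \cite{FK}, the vector strategies of \cite{DSV} and the rounding of \cite{Vid}.

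\subsection{Invariant random subgroups}

To an invariant random subgroup (IRS) $H$ of a group $F$, Manzoor attaches the von Neumann algebra $L(F/H)$ of the trace $g\mapsto\mathbb P(g\in H)$. He finds an IRS of a free group for which this algebra is not Connes embeddable. That statement improves in the same way:

\begin{theorem}\label{thm:irs}
Every countable non-abelian free group $F$ has an IRS $H$ such that, for every II$_1$ factor $N$, the algebra $L(F/H)$ embeds in $N^\omega$ if and only if $\U(N)$ contains every finitely presented group. One can take $H$ to be a point mass.
\end{theorem}

\section{Groups and Their Approximate Representations}

Throughout, $(M,\tau)$ is a tracial von Neumann algebra, $\norm{\cdot}$ is the $2$-norm and $\norm{\cdot}_1$ is the trace norm. We give $M^\infty=M\,\bar\otimes\,B(\ell^2)$ the trace $\tau\otimes\Tr$ and identify $M$ with $M\otimes e_{11}$. An \textbf{amplification} of $M$ is a corner $pM^\infty p$, with $p\neq0$ a projection of finite trace. Distances between elements of different amplifications are measured in $L^2(M^\infty)$.

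\begin{definition}
A \textbf{model} in $M$ of a finite presentation with generating set $X$ is a homomorphism $\pi:F(X)\to\U(M)$, where $F(X)$ is the free group. Its \textbf{defect} $\df(\pi)$ is the maximum of $\norm{\pi(r)-1}$ over the relators $r$. The defect of a model in an amplification is computed with the normalized trace.
\end{definition}

The \textbf{area} of a trivial word $w$ is the least number of conjugates of relators and their inverses whose product is $w$. Thus $\norm{\pi(w)-1}$ is at most the area of $w$ times $\df(\pi)$. The letters $C$ and $c$ denote positive constants, which may change from line to line. They never depend on the algebra, the model, or the parameters $m,n,k$ introduced below.

\subsection{A universal group}

Say that a group $\Gamma$ has \textbf{solution type} if it has finitely many finite elementary abelian $2$-subgroups $K_a$, called \textbf{contexts}, such that with $X=\bigcup_aK_a$,
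\begin{equation}\label{eq:pres}
\Gamma=\langle X\mid x\cdot x'=(xx')\text{ whenever $x,x'$ lie in a common }K_a\rangle .
\end{equation}
Solution groups of binary linear systems have this form. We need two embedding theorems.

\begin{theorem}\label{thm:emb}\leavevmode
\begin{enumerate}[1.]
\item \cite[Theorem 1.1]{BORS} A finitely generated group with word problem in NP embeds in a finitely presented group with polynomial Dehn function.
\item \cite[Theorem 3.1]{Slo} Every finitely presented group embeds in a solution group, and hence in a group of solution type.
\end{enumerate}
\end{theorem}

By a \textbf{program} we mean a Turing machine which, on a binary input, either runs forever or prints a word in letters $y_\sigma$ indexed by binary strings $\sigma$. Let $G_i$ be the group generated by the $y_\sigma$, whose relators are all the words printed by program number $i$.

\begin{proposition}\label{prop:univ}
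There are a group $\Gamma$ of solution type and words $Y_{i,\sigma}\in F(X)$, computable in time polynomial in $i+|\sigma|$, such that:
\begin{enumerate}[1.]
\item $y_\sigma\mapsto Y_{i,\sigma}$ embeds $G_i$ in $\Gamma$.
\item If program $i$ prints $r$ on input $\beta$ within $t$ steps, then the image of $r$ has area at most $C(i+|\beta|+t)^C$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is Higman's rope trick, with a count of the relators used. Reading a binary string $\rho$ as a positive word in $a,b$, put $v_\rho=\rho c\rho^{-1}\in F(a,b,c)$. The $v_\rho$ freely generate a subgroup. In polynomial time one can test membership in it and rewrite a member in this basis.

Let $G$ be the free product of the $G_i$, and index the generator $y_\sigma$ of $G_i$ by $\rho=1^i0\sigma$. Let $\widetilde G$ be the HNN extension of $G*F(a,b,c)$ given by $sv_\rho s^{-1}=y_\rho v_\rho$. Eliminating the $y_\rho$ gives a presentation $\widetilde G=\langle Z\mid r_\kappa\rangle$, where $Z=\{a,b,c,s\}$ and $\kappa$ runs over binary strings. If $\kappa$ codes a triple $(1^i,\beta,1^t)$ and program $i$ prints a word on input $\beta$ within $t$ steps, then $r_\kappa$ is that word rewritten in $Z$. Otherwise $r_\kappa$ is empty. So $r_\kappa$ is computable in time polynomial in $|\kappa|$.

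Let $D_0=F(Z)\times F(a,b,c)$, and let $L\le D_0$ be generated by the pairs $(r_\kappa,v_\kappa)$. It is the graph of a homomorphism $\langle v_\kappa\rangle\to F(Z)$, so membership in $L$ is decidable in polynomial time. The word problem of $D=D_0*_LD_0$ is then decidable in polynomial time too. Indeed, a trivial word with several syllables has a syllable in $L$, and moving it to the other factor lowers the number of syllables without lengthening the word. Embed $D$ in a finitely presented group $B$ with polynomial Dehn function.

Define $\varphi:D\to\widetilde G$ to be the projection $D_0\to F(Z)\to\widetilde G$ on the first factor, and to be trivial on the second. These agree on $L$. Let $H$ be the HNN extension of $B\times\widetilde G$ in which a letter $h$ conjugates $(d,1)$ to $(d,\varphi(d))$ for all $d\in D$. Consider the following finitely many relations of $H$: those of $B$, the commutation of $Z$ with the generators of $B$, and $hdh^{-1}=d\varphi(d)$ for the generators $d$ of $D$.

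Let $d_\kappa$ be $(r_\kappa,v_\kappa)$ written in the first factor, times its inverse written in the second. It has polynomial area in $B$. Also $hd_\kappa h^{-1}=d_\kappa r_\kappa$ follows from $O(|d_\kappa|^2)$ of our relations. Hence $r_\kappa$ follows from polynomially many of them, and in particular they present $H$. Finally, embed $H$ in a group $\Gamma$ of solution type. This multiplies lengths and areas by at most a constant.
\end{proof}

We fix $\Gamma$ and its presentation \eqref{eq:pres} for the rest of the paper. It contains every group with a computably enumerable presentation. Repeating contexts if necessary, we index the $K_a$ by the elements $a$ of a finite elementary abelian $2$-group $T$.

\subsection{A Kazhdan group with large centre}

For $m\ge1$ put
\[
n=n_m=2^{m^2},\qquad k=k_m=n^m=2^{m^3},\qquad S=(\F_2^n)^m .
\]
For $u\in S$ let $\bar u=u_1\otimes\dots\otimes u_m\in\F_2^k$. The coordinatewise product $\circ$ satisfies $\overline{u\circ u'}=\bar u\circ\bar u'$. If $E$ is an elementary abelian $2$-group, then $E^k=E\otimes\F_2^k$. We call $y^{\bar u}=y\otimes\bar u$, for $(y,u)\in E\times S$, the \textbf{pure} elements of $E^k$. A pure element is described by $O(nm)$ bits, although it has $k$ coordinates.

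\begin{theorem}\label{thm:T}\cite{EJ,Kas}
For every finitely generated unital ring $A$, the group $A^3\rtimes\EL_3(A)$ has property $(T)$.
\end{theorem}

\begin{lemma}\label{lem:centre}
There is a Kazhdan group $\Lambda$ with a finite generating set $\Sigma$, such that the following holds for each fixed finite elementary abelian $2$-group $E$. For every $m$, the group $E^k$ embeds in the centre of $\Lambda$ in such a way that a word $w_{y,u}\in F(\Sigma)$ representing $y^{\bar u}$ can be computed in time $n^C$.
\end{lemma}

\begin{proof}
Let $A=\F_2\langle\mathsf a,\mathsf b\rangle$. Let $\Lambda\le\mathrm{GL}_5(A)$ be generated by the elementary matrices $e_{ij}(f)$ with $i\ne j$, $i\neq5$ and $j\neq1$. Its centre contains $e_{15}(A)$. Since $e_{15}(f)=[e_{12}(f),e_{25}(1)]$, every element of $\Lambda$ is a product of boundedly many elements of two copies of $A^3\rtimes\EL_3(A)$. So $\Lambda$ has property $(T)$.

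Let $\Sigma$ consist of the above $e_{ij}(f)$ with $f\in\{1,\mathsf a,\mathsf b\}$. We have $e_{ij}(f+g)=e_{ij}(f)e_{ij}(g)$, and $e_{ij}(fg)=[e_{il}(f),e_{lj}(g)]$ for any $l\in\{2,3,4\}\setminus\{i,j\}$. Thus $\Sigma$ generates. By repeated halving, a product of $q$ ring elements needs a word at most $4q^2$ times as long as the longest word for a factor.

Choose a basis of $E$, and send the basis tensor with indices $(i_0,\dots,i_m)$ to $e_{15}(\mathsf{ba}^{i_0}\cdots\mathsf{ba}^{i_m})$. A pure element then corresponds to a product of $m+1$ sums, each of $O(n)$ monomials of degree $O(n)$.
\end{proof}

Put $\mu=\frac12+\frac1{4|\Sigma|}\sum_{s\in\Sigma}(s+s^{-1})$ and $\Delta=1-\mu$. By Ozawa's characterization of property $(T)$ \cite{Oz16}, $\Delta^2-\lambda\Delta$ is a sum of hermitian squares in $\mathbb R\Lambda$ for some $\lambda\in(0,1)$. Lifting to the free group, we fix a finite identity
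\begin{equation}\label{eq:sos}
\Delta^2-\lambda\Delta=\sum_i a_i^*a_i+\sum_l c_l(g_l-h_l)\quad\text{in }\mathbb RF(\Sigma),
\end{equation}
where $g_l=h_l$ in $\Lambda$. Let $R_\Lambda$ be the finite set of words $g_lh_l^{-1}$.

\section{Compression}

Let $W=\Gamma^T\rtimes T$. We write $x^{(a)}$ for $x\in\Gamma$ placed in the copy indexed by $a$, so that $tx^{(a)}t=x^{(a+t)}$. Let $\mathcal E$ be the following finite list of elementary abelian subgroups of $W$:
\[
T,\qquad K=\prod_{a\in T}K_a^{(a)},\qquad D_x=\prod_{a\in T}\langle x^{(a)}\rangle\quad(x\in X).
\]
For $j\le k$, let $e_j\in S$ be the tuple of basis vectors whose tensor product is the $j$th basis vector of $\F_2^k$.

\begin{definition}
The presentation $\cP_m$ has as generators the \textbf{base letters} $x\in X$, letters $c_1,\dots,c_k$, letters $[y,u]$ for $y\in\bigcup\mathcal E$ and $u\in S$, and a copy $\Sigma_E$ of $\Sigma$ for each $E\in\mathcal E$. Its relations are:
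\begin{enumerate}[(R1)]
\item $[y,u][y',u]=[yy',u]$ when $y,y'$ lie in a common $E\in\mathcal E$. Also $[y,u][y,u']=[y,u'']$ when $u,u',u''$ agree outside one slot $l$, and $u''_l=u_l+u'_l$.
\item $[t,u][y,u'][t,u]=[y,u'][y\,tyt,u\circ u']$ for $t\in T$ and $y\in D_x$.
\item For each $E$, the relators $R_\Lambda$ in the letters $\Sigma_E$. For $y\in E$, the letter $[y,u]$ equals $w_{y,u}(\Sigma_E)$ and commutes with $\Sigma_E$.
\item The relations of $\Gamma$ in the base letters, and $c_jxc_j^{-1}=[x^{(0)},e_j]$.
\end{enumerate}
\end{definition}

Each generator has a name of length at most $n^C$. A single program, given $m$, can print each relator from an input of length at most $n^C$ in time $n^C$.

The base letters generate a copy of $\Gamma$ in $\cP_m$. To see this, interpret $[y,u]$ as $y^{\bar u}\in W^k$. Then (R1) and (R2) hold coordinate by coordinate. Amalgamating $W^k$ with a copy of $\Lambda$ along each $E^k$ gives (R3). A free product with $\Gamma$, followed by $k$ HNN extensions, gives (R4).

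The goal of this section is:

\begin{proposition}\label{prop:compress}
Let $\pi$ be a model of $\cP_m$ in $M$ with defect at most $\delta>0$. Then there is a model $\pi'$ of $\Gamma$, in a corner of a matrix algebra over $M$, with
\[
\df(\pi')\le Ck^{-1/4},\qquad \norm{\pi'(x)-\pi(x)}\le n^C\delta^c+Ck^{-1/4}\quad(x\in X).
\]
\end{proposition}

We may assume that $\delta$ is below any fixed constant, since otherwise the trivial model in $M$ works.

\subsection{Joint measurements}

A \textbf{POVM} is a finite family $O=(O_f)$ of positive elements with sum $1$. The next lemma makes many almost central involutions jointly measurable. What matters is that the loss is only logarithmic in their number.

\begin{lemma}\label{lem:joint}
Let $\pi$ be a model of $\langle\Sigma\mid R_\Lambda\rangle$ with defect at most $\delta\in(0,\frac12]$. Let $z_1,\dots,z_L$ be self-adjoint unitaries, and $w_1,\dots,w_L$ words of length at most $\ell$, where $\ell\geq1$. Suppose $\norm{z_i-\pi(w_i)}\le\delta$ and $\norm{[z_i,\pi(s)]}\le\delta$ for all $i$ and all $s\in\Sigma$. Then there is a POVM indexed by $f\in\{\pm1\}^L$ with
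\[
\norm[\Big]{\sum_f f(i)O_f-z_i}_1\le C\ell(1+\log L)\,\delta^{1/9}\qquad(1\le i\le L).
\]
\end{lemma}

\begin{proof}
For a finite family $\xi=(\xi_f)$ in $M$, put $\norm{\xi}^2=\sum_f\norm{\xi_f}^2$ and $b(\xi)=\max_{s\in\Sigma}\norm{[\pi(s),\xi]}$. The group $F(\Sigma)$ acts on such families by conjugation, and $\langle\Delta\xi,\xi\rangle$ is comparable to $b(\xi)^2$. The Cauchy--Schwarz and Powers--St\o rmer inequalities give
\begin{equation}\label{eq:PS}
\sum_f\norm{[\pi(s),\xi_f^*\xi_f]}_1\le2\norm{\xi}\,b(\xi),\qquad
b(O^{1/2})^2\le\max_s\sum_f\norm{[\pi(s),O_f]}_1 .
\end{equation}

\emph{Smoothing.} Suppose the $\xi_f$ are positive and $\sum\xi_f^2\le1$. By the Kadison--Schwarz inequality, the same holds for $\mu\xi$. For such a family the vectors $g_l\xi$ and $h_l\xi$ are within $2\delta$ of each other. So \eqref{eq:sos} gives $\langle\Delta^2\xi,\xi\rangle\ge\lambda\langle\Delta\xi,\xi\rangle-C\delta$. As $0\le\mu\le1$, it follows that
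\[
\langle\Delta\mu\xi,\mu\xi\rangle\le\langle\Delta(1-\Delta)\xi,\xi\rangle\le(1-\lambda)\langle\Delta\xi,\xi\rangle+C\delta .
\]
Given a POVM $O$, take $\xi=O^{1/2}$, $r=\lceil\lambda^{-1}\log(1/\delta)\rceil$ and $\xi'=\mu^r\xi$. Then $b(\xi')\le C\delta^{1/2}$. The spectral theorem gives $\norm{\xi-\xi'}^2\le r\langle\Delta\xi,\xi\rangle$. Define a POVM $\widehat O$ by taking the $\xi_f'^2$ and adding $1-\sum\xi_f'^2$ to one of them. Using \eqref{eq:PS}, we get
\begin{equation}\label{eq:smooth}
b(\widehat O^{1/2})\le C_0\delta^{1/4},\qquad \sum_f\norm{\widehat O_f-O_f}_1\le C\sqrt r\,b(O^{1/2}).
\end{equation}
Here $C_0\geq1$ does not depend on $O$. Call a POVM \emph{smooth} if it satisfies the first bound.

\emph{Joining.} Let $O$ and $O'$ be smooth POVMs for two disjoint sets of indices $i$, with square roots $\xi$ and $\xi'$. The family $(\xi'_g\xi_f)_{f,g}$ has norm $1$ and has $b\le2C_0\delta^{1/4}$. By \eqref{eq:PS}, the POVM $O''_{f,g}=\xi_fO'_g\xi_f$ satisfies $b(O''^{1/2})\le C\delta^{1/8}$.

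For an index $i$ in the first set, $O''$ has the same marginal $\sum f(i)O_f$ as $O$. For $i$ in the second set, its marginal is the image of that of $O'$ under $\Psi(y)=\sum_f\xi_fy\xi_f$. The map $\Psi$ is a contraction for $\norm{\cdot}_1$, and
\[
\norm{\Psi(z_i)-z_i}_1\le\norm{[z_i,\xi]}\le\ell\, b(\xi)+2\delta .
\]
Now replace $O''$ by $\widehat{O''}$. By \eqref{eq:smooth} the result is smooth. For each $i$, the distance from the marginal to $z_i$ has grown by at most $C\ell\delta^{1/9}$.

The two spectral projections of each $z_i$ form a smooth POVM with marginal $z_i$. Join these along a binary tree of depth $\lceil\log_2L\rceil$.
\end{proof}

\subsection{Exact representations}

We first collect the facts we need about pure elements. Random points of $E\times S$ are always uniform.

\begin{lemma}\label{lem:pure}
Let $E$ be a finite elementary abelian $2$-group.
\begin{enumerate}[1.]
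\item A non-trivial character of $E^k$ is $-1$ on $y^{\bar u}$ with probability at least $2^{-m-1}$.
\item If every pure element moves a vector of a unitary representation of $E^k$ by at most $\eta$, then every element moves it by at most $2^m\eta$. In particular, two representations $E^k\to\U(M)$ that are $\eta$-close on pure elements are $2^m\eta$-close everywhere.
\item Suppose $f:E\times S\to\{\pm1\}$ fails additivity in each of its $m+1$ slots with probability at most $\gamma$. Then there is a character $\chi$ of $E^k$ with $\mathbb P(f(y,u)\ne\chi(y^{\bar u}))\le n^C\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Characters of $E^k$ correspond to $(m+1)$-linear forms over $\F_2$. By induction, a non-zero $l$-linear form is non-zero with probability at least $2^{-l}$. This gives 1. Decomposing into characters gives the first claim of 2. For the second, apply the first to the vector $1$ under the action $z\mapsto\theta_1(g)z\theta_2(g)^*$ on $L^2(M)$.

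For 3 we use the linearity test \cite{BLR}: a map between finite abelian groups that fails additivity with probability $\gamma'$ is within $6\gamma'$ of a homomorphism. Suppose $f_l$ is linear in the first $l$ slots and is at distance $d_l$ from $f$. It fails additivity in the next slot with probability at most $\gamma+3d_l$. Fix the later slots, and view $f_l$ as a map from the next slot to the group of $l$-linear forms. On average this map fails additivity with probability at most $2^l(\gamma+3d_l)$. Correcting it gives $f_{l+1}$, with $d_{l+1}\le d_l+6\cdot2^l(\gamma+3d_l)$. Starting from $d_0=0$, we reach $d_{m+1}\le2^{Cm^2}\gamma=n^C\gamma$.
\end{proof}

Now let $\pi$ and $\delta$ be as in Proposition \ref{prop:compress}. In this subsection a quantity is \textbf{small} if it is at most $n^C\delta^c$, and $\approx$ means that the difference is small in $2$-norm.

\begin{lemma}\label{lem:exact}
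For each $E\in\mathcal E$ there is a representation $\pi_E:E^k\to\U(M)$ with $\pi_E(y^{\bar u})\approx\pi([y,u])$ for all $(y,u)\in E\times S$.
\end{lemma}

\begin{proof}
For $i=(y,u)$ write $g_i=y^{\bar u}$. By (R1), $\pi([y,u])$ is within $C\delta$ of a self-adjoint unitary $z_i$. By (R3), Lemma \ref{lem:joint} applies, with $\ell$ and $\log L$ at most $n^C$. We get a POVM $O$, indexed by the functions $f:E\times S\to\{\pm1\}$, whose marginals differ from the $z_i$ by a small amount in $\norm{\cdot}_1$.

Put $\xi=O^{1/2}$. Then $\sum_f\norm{f(i)\xi_f-z_i\xi_f}^2=2-2\tau(z_i\sum_ff(i)O_f)$ is small. Choose $f$ at random with probability $\tau(O_f)$. If $z_iz_{i'}\approx z_{i''}$ is an instance of (R1), three uses of this estimate show that $f(i)f(i')\neq f(i'')$ with small probability.

Let $\chi_f$ be a character nearest to $f$, and put $O'_\chi=\sum_{f:\chi_f=\chi}O_f$ and $o(g)=\sum_\chi\chi(g)O'_\chi$. By Lemma \ref{lem:pure}(3), $\E_i\norm{o(g_i)-z_i}_1$ is small. Hence so is $1-\E_i\tau(o(g_i)^2)$. By Lemma \ref{lem:pure}(1), this last quantity is at least $2^{-m}\sum_{\chi\ne\chi'}\tau(O'_\chi O'_{\chi'})$. So $1-\sum_\chi\tau(O_\chi'^2)$ is small.

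De la Salle \cite{dlS1} proved that a POVM with $\sum\tau(O_\chi'^2)>1-\epsilon$ admits a POVM of projections $p_\chi\in M$ with $\sum\norm{p_\chi-O'_\chi}^2<9\epsilon$. Take such projections and put $\pi_E(g)=\sum_\chi\chi(g)p_\chi$. Then
\[
\tau(\pi_E(g)o(g))\ge2\sum_\chi\tau(p_\chi O'_\chi)-1
\]
differs from $1$ by a small amount. Therefore $\E_i\norm{\pi_E(g_i)-z_i}$ is small.

Finally, fix $i$ and split each of its $m+1$ entries as a sum of two uniformly random vectors. This writes $g_i$ as a product of $2^{m+1}$ pure elements, each with a uniformly distributed index. By (R1), $z_i$ is close to the corresponding product. So $\pi_E(g_i)\approx z_i$ for every $i$.
\end{proof}

For $d\in T^k$ put $K_d=\prod_jK_{d_j}\le\Gamma^k$. This is a choice of one context in each of the $k$ copies of $\Gamma$. Write $x_j\in\Gamma^k$ for $x$ placed in coordinate $j$, and put $\pi_j(x)=\pi(c_j)\pi(x)\pi(c_j)^*$.

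\begin{lemma}\label{lem:contexts}
There are representations $\theta_d:K_d\to\U(M)$ and a small $\eta$ with
\begin{equation}\label{eq:hyp}
\begin{aligned}
\norm{\theta_d(g)-\theta_{d'}(g)}&\le\eta&&(g\in K_d\cap K_{d'}),\\
\norm{\theta_d(x_j)-\pi_j(x)}&\le\eta&&(x\in K_{d_j}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in X$ and write $D=D_x$. We claim that
\begin{equation}\label{eq:cov}
\pi_T(d)\pi_D(g)\pi_T(d)\approx\pi_D(dgd)\qquad(d\in T^k,\ g\in D^k).
\end{equation}
By (R2) this holds when $d$ and $g$ are both pure. For fixed $d$ both sides are representations of $D^k$. So by Lemma \ref{lem:pure}(2) it holds for pure $d$ and all $g$.

Next, $T^k$ acts unitarily on functions $\zeta:D^k\to L^2(M)$, with the averaged norm, by $(d\cdot\zeta)(g)=\pi_T(d)\zeta(dgd)\pi_T(d)$. Pure elements move the vector $\pi_D$ by a small amount, so all elements do. Thus for every $d$, \eqref{eq:cov} holds on average over $g$. Writing $g=h\cdot(hg)$ with $h$ uniform gives it for every $g$.

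Lemma \ref{lem:pure}(2) also gives $\pi_K\approx\pi_D$ on $(K\cap D)^k$. For $g\in K_d$ define
\[
\hat g=(g_j^{(d_j)})_j\in K^k,\qquad \theta_d(g)=\pi_T(d)\pi_K(\hat g)\pi_T(d).
\]
Suppose every coordinate of $g$ is $1$ or $x$. Then $\hat g\in(K\cap D)^k$, so
\[
\theta_d(g)\approx\pi_D(d\hat gd)=\pi_D\big((g_j^{(0)})_j\big).
\]
The right side does not depend on $d$. Every element of $K_d\cap K_{d'}$ is a product of $|X|$ such elements of $K_d\cap K_{d'}$, one for each $x$. This proves the first estimate. Taking $g=x_j$ and using (R4) proves the second.
\end{proof}

\subsection{Parallel repetition}

The $\theta_d$ are consistent in all $k$ coordinates at once. After suitable conditioning, one coordinate is then much more consistent.

\begin{lemma}\label{lem:rep}
Suppose representations $\theta_d$ and unitaries $\pi_j(x)$ satisfy \eqref{eq:hyp}, and put $\epsilon=k^{-1/4}$. Then there are $j$ and a model $\pi'$ of $\Gamma$, in a corner of a matrix algebra over $M$, with $\df(\pi')\le C\epsilon$ and $\norm{\pi'(x)-\pi_j(x)}\le C(\eta+\epsilon)$ for all $x\in X$.
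\end{lemma}

\begin{proof}
As before, we may assume that $\eta+\epsilon$ is below any fixed constant.

\emph{Step 1: conditioning.} Independently for each $l\le k$, choose a uniform pair $\nu_l=(a,b)\in T^2$, and let $d_l$ be $a$ or $b$ with equal probability. Put $K_{\nu_l}=K_a\cap K_b\le K_{d_l}$. Let $I\subset J\subset\{1,\dots,k\}$. For a character $\alpha$ of $\prod_{l\in I}K_{\nu_l}$, let $P_d^\alpha$ be the corresponding spectral projection of $\theta_d$. Define
\[
\Phi(I,J)=\E\sum_\alpha\norm[\big]{\E[P_d^\alpha\mid\nu_J]}^2=\E\,\tau(\theta_d(g)\theta_{d'}(g)).
\]
In the last expression $d$ and $d'$ are conditionally independent given $\nu_J$, and $g$ is uniform in $\prod_{l\in I}K_{\nu_l}$. So $1-\eta^2/2\le\Phi\le1$.

By Jensen's inequality, $\Phi$ increases with $J$. It decreases with $I$, because $\tau(AB)\ge0$ for positive $A,B$. Let $\phi(s,t)$ be the average of $\Phi$ over $|I|=s$ and $|J|=t$. Sum the non-negative quantity
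\[
[\phi(s,t+1)-\phi(s,t)]+[\phi(s,t+1)-\phi(s+1,t+1)]
\]
over $0\le s<k/2\le t<k$. The two brackets telescope in $t$ and in $s$ respectively, so the total is at most $k$. Some term is therefore at most $4/k$. We can thus fix $I\subset J$ and $j\notin J$ with
\begin{equation}\label{eq:tele}
\begin{aligned}
\Phi(I,J\cup j)-\Phi(I,J)&\le4\epsilon^4,\\
\Phi(I,J\cup j)-\Phi(I\cup j,J\cup j)&\le4\epsilon^4 .
\end{aligned}
\end{equation}

We now work in the direct sum of copies of $M$ indexed by the pairs $(\nu_J,\alpha)$, with the trace $\Tr=\E\sum_\alpha\tau$. For $a\in T$ and a character $\beta$ of $K_a$, define positive elements by
\[
h=\big(\E[P_d^\alpha\mid\nu_J]\big),\qquad h_a^\beta=\big(\E[P_d^\alpha Q_d^\beta\mid\nu_J,\ d_j=a]\big).
\]
Here $Q_d^\beta$ is the spectral projection of $\theta_d$ for $\beta$ in coordinate $j$, which commutes with $P_d^\alpha$. Put $h_a=\sum_\beta h_a^\beta$, and $h_a(x)=\sum_\beta\beta(x)h_a^\beta$ for $x\in K_a$. All these elements have $2$-norm at most $1$.

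The first difference in \eqref{eq:tele} equals $\E_{a,b}\norm{\frac12(h_a+h_b)-h}^2$. The second equals $\E_{a,b}\sum_{\gamma\ne\gamma'}\Tr(h_{ab}^\gamma h_{ab}^{\gamma'})$. Here $\gamma,\gamma'$ are characters of $K_a\cap K_b$, and $h_{ab}^\gamma$ is half the sum of all the $h_a^\beta$ and $h_b^\beta$ with $\beta$ extending $\gamma$. All terms are non-negative and $T$ is fixed. Hence
\begin{equation}\label{eq:orth}
\norm{h_a-h}\le C\epsilon^2,\qquad \Tr(h_a^\beta h_b^{\beta'})\le C\epsilon^4\ \text{ if $\beta,\beta'$ differ on }K_a\cap K_b .
\end{equation}

\emph{Step 2: involutions.} By \eqref{eq:orth}, for $x\in K_a\cap K_b$ we have
\[
0\le\norm{h_a}^2-\norm{h_a(x)}^2\le C\epsilon^4,\qquad
\norm{h_a(x)-h_b(x)}^2\le\norm{h_a-h_b}^2+C\epsilon^4 .
\]
For each $x$ choose a context $K_a$ containing it, and put $u_x=\sign h_a(x)$, with $\sign0=1$. Since $-h_a\le h_a(x)\le h_a$, we have $\Tr(h_a|h_a(x)|)\ge\norm{h_a(x)}^2$. Therefore
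\[
\norm{u_xh_a-h_a(x)}^2\le\norm{h_a}^2-\norm{h_a(x)}^2 .
\]
It follows that, for every context $K_a$ containing $x$,
\begin{equation}\label{eq:u}
\norm{u_xh-h_a(x)}\le C\epsilon^2 .
\end{equation}
Taking adjoints gives $\norm{[u_x,h]}\le C\epsilon^2$. Jensen's inequality and \eqref{eq:hyp} give $\norm{h_a(x)-h_a\pi_j(x)}\le\eta$, so
\begin{equation}\label{eq:close}
\norm{u_xh-h\pi_j(x)}\le\eta+C\epsilon^2 .
\end{equation}

Now let $x,x'\in K_a$. For $\beta\neq\beta'$, H\"older's inequality gives
\[
\norm{h_a^\beta h_a^{\beta'}}_1\le\Tr(h_a^\beta h_a^{\beta'})^{1/2}\le C\epsilon^2 .
\]
So $h_a(x')h_a(xx')$ and $h_ah_a(x)$ are within $C\epsilon^2$ in $\norm{\cdot}_1$, as both are that close to $\sum_\beta\beta(x)(h_a^\beta)^2$. With \eqref{eq:u}, this shows that $\Tr(u_xh_a(x')h_a(xx'))$ is within $C\epsilon^2$ of $\norm{h_a}^2$. Expanding the square gives $\norm{u_xh_a(x')-h_a(xx')}\le C\epsilon$. Hence
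\begin{equation}\label{eq:rel}
\norm{(u_xu_{x'}-u_{xx'})h}\le C\epsilon .
\end{equation}

\emph{Step 3: rounding.} Enlarge the probability space by $d$ and by an independent uniform $t\in[\frac14,\frac12]$. Consider the projections $P=(P_d^\alpha)$ and $p=1_{(t,\infty)}(h^2)$. We have $\norm{h-P}^2=1-\Phi(I,J)\le\eta^2/2$. Also $|1_{(t,\infty)}(s^2)-e|\le4|s-e|$ for $s\in[0,1]$ and $e\in\{0,1\}$. Applying this to the commuting left action of $h$ and right action of $P$ gives $\norm{p-P}\le C\eta$.

Connes' inequality \cite[Lemma 1.2.6]{Con} says that for positive $h$ and $h'$,
\[
\int_0^\infty\norm{1_{(t,\infty)}(h^2)-1_{(t,\infty)}(h'^2)}^2\,dt\le\norm{h-h'}\,\norm{h+h'} .
\]
With $h'=u_xhu_x$ it gives $\norm{[u_x,p]}\le C\epsilon$. Let $v_x=\sign(pu_xp)$, computed in the corner under $p$. Then $\norm{v_x-u_xp}\le2\norm{[u_x,p]}$. Since $p\le4h^2$, \eqref{eq:rel} gives
\begin{equation}\label{eq:v1}
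\norm{v_xv_{x'}-v_{xx'}}\le C\epsilon\qquad(x,x'\in K_a).
\end{equation}
By \eqref{eq:close}, $v_x$ is within $C(\eta+\epsilon)$ of $P\pi_j(x)$. As $v_x=v_xp$, we conclude that
\begin{equation}\label{eq:v2}
\norm{v_x-P\pi_j(x)P}+\norm{P\pi_j(x)(1-P)}+\norm{p-P}\le C(\eta+\epsilon).
\end{equation}

The norms in \eqref{eq:v1} and \eqref{eq:v2} are mean squares over $(\nu_J,d,t)$, and there are boundedly many of them. By Markov's inequality, some single value of $(\nu_J,d,t)$ satisfies all these bounds with a larger $C$. For this value, regard $p$, $P$ and $v_x$ as diagonal matrices over $M$, with rows indexed by $\alpha$.

Let $\sigma_\alpha$ be the permutation matrix exchanging the index $\alpha$ with the first index, and put $V=\sum_\alpha P_d^\alpha\otimes\sigma_\alpha$. This unitary conjugates $P\pi_j(x)P$ to $\sum_\alpha P_d^\alpha\pi_j(x)P_d^\alpha\otimes e_{11}$, whose distance from $\pi_j(x)\otimes e_{11}$ is $\norm{P\pi_j(x)(1-P)}$. Define $\pi'(x)=Vv_xV^*$. By \eqref{eq:v2} it is close enough to $\pi_j(x)$, and its corner has trace at least $\frac12$. So \eqref{eq:v1} bounds its defect.
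\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
Apply Lemmas \ref{lem:contexts} and \ref{lem:rep}, and conjugate the resulting model by $\pi(c_j)^*\otimes1$.
\end{proof}

\section{Removing the Ultrapower}

\subsection{Recursion}\label{sec:rec}

\begin{theorem}\label{thm:stable}
Let $w\in\Gamma$ be non-trivial. There is an endomorphism $\iota$ of $\Gamma$, given by words $\iota(x)\in F(X)$, such that $\iota(w)\ne1$ and the following holds. For every $\epsilon>0$ there is $\delta>0$ such that, whenever $\pi$ is a model of $\Gamma$ in any $M$ with $\df(\pi)\le\delta$, there is a homomorphism $\rho$ from $\Gamma$ to the unitary group of an amplification of $M$ with
\[
\norm{\rho(x)-\pi(\iota(x))}\le\epsilon\qquad(x\in X).
\]
\end{theorem}

\begin{proof}
Fix a word for $w$, and an algorithm that enumerates the trivial words of $\Gamma$. By the recursion theorem, we may write a program that knows its own number $i$.

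For each $m\ge1$, the program has a \emph{level $m$}. Its generators are those of a copy $\Gamma_m$ of the presentation \eqref{eq:pres}, together with those of a copy of $\cP_m$. Different levels have disjoint generators. Let $\iota_m(x)\in F(X)$ be the word $Y_{i,\sigma}$, where $\sigma$ names the letter $x$ of $\Gamma_m$. The relators of level $m$ are those of $\Gamma_m$, those of $\cP_m$, and the \emph{links}
\[
(x\text{ in }\Gamma_m)=(\iota_{m+1}(x)\text{ written in the base letters of }\cP_m),\qquad x\in X.
\]
There is one exception: the links are left out if the enumeration lists $\iota_1(w)$ within $m$ steps. Each $\iota_m$ defines an endomorphism of $\Gamma$. We put $\iota=\iota_1$.

We claim that $\iota_1(w)\neq1$. Otherwise the links are left out exactly for $m\geq m_0$, for some $m_0$. The group $G_i$ is the free product of the levels and a free group, and it embeds in $\Gamma$. Level $m_0$ is $\Gamma_{m_0}*\cP_{m_0}$, so $\iota_{m_0}$ is injective. Suppose $m<m_0$ and $\iota_{m+1}$ is injective. Eliminating $\Gamma_m$ by the links shows that level $m$ is $\cP_m$, with $\Gamma_m$ mapped into the base copy of $\Gamma$ by $\iota_{m+1}$. So $\iota_m$ is injective. By induction $\iota_1$ is injective, a contradiction. This proves the claim, and it shows that all the links are present.

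From now on, constants may depend on the program. Each relator of level $m$ is printed in time $n_m^C$ from an input of length at most $n_m^C$. By Proposition \ref{prop:univ}, a model $\pi$ of $\Gamma$ with defect at most $\delta\leq1$ gives a model of level $m$ with defect at most $n_m^C\delta$. In particular,
\begin{equation}\label{eq:lev}
\df(\pi\circ\iota_m)\le n_m^C\delta .
\end{equation}
There are two ways to pass to the next level. Restricting to the base letters of $\cP_m$ gives a model $\pi'$ of $\Gamma$ in the same algebra, with
\begin{equation}\label{eq:cheap}
\df(\pi')\le n_m^C\delta,\qquad\norm{\pi'(\iota_{m+1}(x))-\pi(\iota_m(x))}\le n_m^C\delta .
\end{equation}
Alternatively, since $\iota_{m+1}(x)$ has length at most $n_m^C$, Proposition \ref{prop:compress} gives a model $\pi'$ in a corner of a matrix algebra, with
\begin{equation}\label{eq:amp}
\df(\pi')\le Ck_m^{-1/4},\qquad\norm{\pi'(\iota_{m+1}(x))-\pi(\iota_m(x))}\le n_m^C(\delta^c+k_m^{-1/4}).
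\end{equation}

With these constants, put $\delta_m=Ck_{m-1}^{-1/4}$ and $\epsilon_m=n_m^C(\delta_m^c+k_m^{-1/4})$ for $m\geq2$. Since $n_m=2^{m^2}$ and $k_m=2^{m^3}$, we have $\sum\epsilon_m<\infty$ and $n_m^C\delta_m\to0$. Choose $s$ so that $\delta_s\le1$ and $\sum_{m\ge s}\epsilon_m\le\min(\epsilon,1)/10$.

If $\df(\pi)$ is small enough, then $s-1$ uses of \eqref{eq:cheap} give a model $\pi_s$ in $M$ with $\df(\pi_s)\le\delta_s$ and $\norm{\pi_s(\iota_s(x))-\pi(\iota(x))}\le\epsilon/2$. From then on, use \eqref{eq:amp}. A matrix algebra over a corner of $M_r(M)$ is a corner of a larger matrix algebra over $M$. So we obtain models $\pi_m$ in corners $p_mM^\infty p_m$, with $\df(\pi_m)\le\delta_m$ and
\[
\norm{\pi_{m+1}(\iota_{m+1}(x))-\pi_m(\iota_m(x))}\le\epsilon_m\norm{p_m}.
\]
The factor $\norm{p_m}$ accounts for normalizing the trace. The displayed elements are unitaries of their corners, so $\norm{p_{m+1}-p_m}\le2\epsilon_m\norm{p_m}$. Hence $\frac12\le\norm{p_m}\le2$ for all $m\geq s$.

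Thus $p_m$ converges in $L^2(M^\infty)$ to a non-zero projection $p$ of finite trace, and $\pi_m(\iota_m(x))$ converges to a unitary $\rho(x)$ of $pM^\infty p$. This unitary is within $\epsilon$ of $\pi(\iota(x))$. By \eqref{eq:lev}, the $\rho(x)$ satisfy the relations of $\Gamma$ exactly.
\end{proof}

Say that a II$_1$ factor $N$ \textbf{detects} $w\in\Gamma$ if $w$ survives under some homomorphism from $\Gamma$ to the unitary group of an amplification of $N$. This property is unchanged when $N$ is replaced by a non-zero corner.

\begin{corollary}\label{cor:detect}
Suppose $\Gamma$ is a subgroup of $\U(\prod_\omega N_j)$, where the $N_j$ are II$_1$ factors. Then each non-trivial $w\in\Gamma$ is detected by $N_j$ for $\omega$-almost every $j$.
\end{corollary}

\begin{proof}
Take $\iota$ from Theorem \ref{thm:stable}, and lift the generators to models $\pi_j$ in $N_j$. Along $\omega$ we have $\df(\pi_j)\to0$ and $\norm{\pi_j(\iota(w))-1}\to\gamma>0$. For almost every $j$, the theorem gives a homomorphism $\rho$ with unit $p$ such that $\norm{\rho(w)-p}\ge\gamma-(|w|+3)\epsilon$. This is positive when $\epsilon$ is small.
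\end{proof}

\subsection{Proof of the main theorems}

The last lemma turns detection into control of the trace, and removes the amplification.

\begin{lemma}\label{lem:regular}
Let $Q$ be a finitely generated recursively presented group. Let $\mathcal F$ be a computably enumerable set of words, each non-trivial in $Q$. Then there is a non-trivial $\zeta\in\Gamma$ such that every II$_1$ factor $N$ detecting $\zeta$ admits a homomorphism $\theta:Q\to\U(N)$ with $\tau(\theta(w))=0$ for all $w\in\mathcal F$.
\end{lemma}

\begin{proof}
Adjoin to $Q$ a central involution $\zeta$ and involutions $a_l,b_l,a'_l,b'_l$ for $l\in\mathbb N$, with the following relations.
\begin{itemize}
\item $[a_l,b_l]=[a'_l,b'_l]=\zeta$, and all other pairs of the new letters commute.
\item $a'_l$ and $b'_l$ commute with $Q$.
\item $w^{-1}a_lw$ commutes with $b_{l'}$, for all $l,l'$ and all $w\in\mathcal F$.
\end{itemize}
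These relations are computably enumerable, so the resulting group embeds in $\Gamma$. To see that $\zeta\ne1$, take the group of finitely supported Pauli operators on the set of sites $(Q\times\mathbb N)\sqcup\mathbb N$, and form its semidirect product with $Q$, which translates the first set of sites. Send $a_l,b_l$ to the two Pauli generators at $(1,l)$, send $a'_l,b'_l$ to those at $l$, and send $\zeta$ to $-1$. All the relations hold.

Suppose $\rho$ is a representation of $\Gamma$ in an amplification of $N$, with $\rho(\zeta)$ different from the unit. Cut down to the spectral projection on which $\zeta$ acts as $-1$. There the $a'_l,b'_l$ generate a hyperfinite II$_1$ factor, which commutes with $Q$ and with the $a_l,b_l$. Choose a projection $q$ in this factor with $(\tau\otimes\Tr)(q)=1/r$ for some integer $r$, and cut down again by $q$.

For $w\in\mathcal F$, the unitaries $w_l=a_lwa_l$ all have the same trace. If $l\ne l'$, then $w_l^{-1}w_{l'}=a_l(w^{-1}a_la_{l'}w)a_{l'}$ anticommutes with $b_l$, so it has trace $0$. The $w_l$ are therefore orthonormal, and Bessel's inequality forces their common trace to be $0$. Finally, $N\cong M_r(qN^\infty q)$, so the diagonal sum of $r$ copies of this representation of $Q$ is the required $\theta$.
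\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:product} and \ref{thm:irs}]
Embed $\Gamma$ in a finitely generated simple group $\Gamma'$ \cite[Chapter IV.3]{LS}, and put $A=\F_2[\Gamma']$. Since $\Gamma'$ is perfect, Whitehead's lemma shows that $g\mapsto\operatorname{diag}(g,1,1)$ embeds $\Gamma$ in $\EL_3(A)$. Let $\cR$ be the orbit relation of $\EL_3(A)$ on the compact dual of $A^3$, with Haar measure.

Every non-zero one-sided ideal of $A$ is infinite. So every non-zero vector of $A^3$ has an infinite orbit, and $(g-1)A^3$ is infinite for $g\ne1$. The first fact makes the action ergodic, and the second makes it essentially free. Thus $L(\cR)=L(A^3\rtimes\EL_3(A))$ is a II$_1$ factor containing $\Gamma$ in its unitary group. By Theorem \ref{thm:T}, both $\cR$ and $L(\cR)$ have property $(T)$.

\emph{1 implies 3.} By Corollary \ref{cor:detect}, $N$ detects every non-trivial element of $\Gamma$. Let $Q$ be finitely presented, and choose a partition of unity in $N$ by non-zero projections $p_w$, indexed by the non-trivial $w\in Q$. Lemma \ref{lem:regular} gives homomorphisms $Q\to\U(p_wNp_w)$ under which $w$ has trace $0$. Their direct sum is injective.

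\emph{3 implies 2.} Now $\Gamma\le\U(N)$, so $N$ again detects every non-trivial element of $\Gamma$. Let $G$ be countable. Take finitely many generators of $G$, finitely many relations among them, and finitely many words in them that are non-trivial in $G$. By Lemma \ref{lem:regular}, the generators can be sent to unitaries of $N$ that satisfy these relations and give these words trace $0$. Exhausting $G$, we get a homomorphism $G\to\U(N^\omega)$ with the regular character. It extends to an embedding of $L(G)$.

\emph{2 implies 1} because $L(\cR)$ is a group von Neumann algebra. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:product}, apply Lemma \ref{lem:regular} with $Q=G$ and with $\mathcal F$ the set of all non-trivial words, and then apply Corollary \ref{cor:detect}. For the last assertion, we need a non-exact group $G_0$ with solvable word problem. Osajda's groups \cite{Osa} provide one: they have recursive graphical $C'(1/6)$ presentations over graphs of increasing girth, so Dehn's algorithm applies. Take $G=G_0\times\mathrm{SL}_3(\mathbb Z)$. The algebra $L(G)$ is not weakly exact \cite{Oz07}, and it does not have the Haagerup property. Both properties pass to von Neumann subalgebras of a II$_1$ factor.

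For Theorem \ref{thm:irs}, embed $\Gamma$ in a $2$-generated group $G$, and let $H$ be the point mass at the kernel of a surjection $F\to G$. Then $L(F/H)=L(G)$. The proof that 1 implies 3 used only that $\Gamma\le\U(N^\omega)$, and the converse follows from the implication from 3 to 2.
\end{proof}

\section{Further Directions}

We were unable to settle the following questions.

\begin{enumerate}
\item Does every separable tracial von Neumann algebra embed in $L(\cR)^\omega$? By Theorem \ref{thm:main}, this is the same as asking whether ultrapowers of group von Neumann algebras contain everything. If so, condition 3 would characterize the locally universal II$_1$ factors. We do not even know whether $L(\cR)^\omega$ contains the algebra of every equivalence relation.

\item Can $\cR$ be chosen so that $L(\cR)\subset N^\omega$ implies $L(\cR)\subset N$? Theorem \ref{thm:product} recovers the regular trace of a group only when its non-trivial words can be enumerated, and this fails for $\Gamma$.

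\item Is there a solid II$_1$ factor that is not Connes embeddable? Our relation cannot give one. By Theorem \ref{thm:product}, applied to a product of two non-abelian free groups, $L(\cR)$ does not even embed in an ultraproduct of solid factors.
\end{enumerate}

\begin{thebibliography}{JNVWY20}
\small
\bibitem[ALT26]{ALT} V. Alekseev, J. Liu and A. Thom. Spectral gap, internality of relative commutants, and non-hyperlinear groups. arXiv:2609.37761.
\bibitem[AM25]{AM} J. Arulseelan and A. Manzoor. The universal theory of locally universal tracial von Neumann algebras is not computable. arXiv:2508.21709.
\bibitem[BCV25]{BCV} L. Bowen, M. Chapman and T. Vidick. The Aldous--Lyons conjecture II: undecidability. arXiv:2501.00173.
\bibitem[BLR93]{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47 (1993).
\bibitem[BORS02]{BORS} J.-C. Birget, A. Yu. Ol'shanskii, E. Rips and M. Sapir. Isoperimetric functions of groups and computational complexity of the word problem. \emph{Ann. of Math.} 156 (2002).
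\bibitem[Con76]{Con} A. Connes. Classification of injective factors. \emph{Ann. of Math.} 104 (1976).
\bibitem[CVY23]{CVY} M. Chapman, T. Vidick and H. Yuen. Efficiently stable presentations from error-correcting codes. arXiv:2311.04681.
\bibitem[dlS22a]{dlS1} M. de la Salle. Orthogonalization of positive operator valued measures. \emph{C. R. Math.} 360 (2022).
\bibitem[dlS22b]{dlS2} M. de la Salle. Spectral gap and stability for groups and non-local games. arXiv:2204.07084.
\bibitem[DSV15]{DSV} I. Dinur, D. Steurer and T. Vidick. A parallel repetition theorem for entangled projection games. \emph{Comput. Complexity} 24 (2015).
\bibitem[EJ10]{EJ} M. Ershov and A. Jaikin-Zapirain. Property $(T)$ for noncommutative universal lattices. \emph{Invent. Math.} 179 (2010).
\bibitem[FHS14]{FHS} I. Farah, B. Hart and D. Sherman. Model theory of operator algebras III: elementary equivalence and II$_1$ factors. \emph{Bull. Lond. Math. Soc.} 46 (2014).
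\bibitem[FK00]{FK} U. Feige and J. Kilian. Two-prover protocols: low error at affordable rates. \emph{SIAM J. Comput.} 30 (2000).
\bibitem[JNVWY20]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. MIP$^*$=RE. arXiv:2001.04383.
\bibitem[Kas07]{Kas} M. Kassabov. Universal lattices and unbounded rank expanders. \emph{Invent. Math.} 170 (2007).
\bibitem[KT19]{KT} G. Kun and A. Thom. Inapproximability of actions and Kazhdan's property $(T)$. arXiv:1901.03963.
\bibitem[Lin25]{Lin} J. Lin. MIP$^{co}$=coRE. arXiv:2510.07162.
\bibitem[LS77]{LS} R. Lyndon and P. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.
\bibitem[Man25]{Man} A. Manzoor. There is an equivalence relation whose von Neumann algebra is not Connes embeddable. arXiv preprint, February 2025.
\bibitem[Osa20]{Osa} D. Osajda. Small cancellation labellings of some infinite graphs and applications. \emph{Acta Math.} 225 (2020).
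\bibitem[Oza07]{Oz07} N. Ozawa. Weakly exact von Neumann algebras. \emph{J. Math. Soc. Japan} 59 (2007).
\bibitem[Oza16]{Oz16} N. Ozawa. Noncommutative real algebraic geometry of Kazhdan's property $(T)$. \emph{J. Inst. Math. Jussieu} 15 (2016).
\bibitem[Pre26a]{LIN} LIN-MIP$^*$=RE. Preprint, arXiv:2612.47621.
\bibitem[Pre26b]{NoRec} MIP$^*$=RE and MIP$^*_0=\Pi^0_2$ without recursive compression. Preprint, arXiv:2612.47651.
\bibitem[Slo20]{Slo} W. Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem[Vid22]{Vid} T. Vidick. Almost synchronous quantum correlations. \emph{J. Math. Phys.} 63 (2022).
\end{thebibliography}

\end{document}
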